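# Mutual learning with continuous weights gives no advantage over an eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutual learning of networks with continuous weights is studied analytically from the viewpoint of a passive attacker. For any fixed architecture, any on-line learning rule and any finite exchange of messages per step, an attacker using $O(N)$ operations per step attains overlaps with the two parties whose product is at least the overlap between the parties. She also does at least as well as any other on-line listener of the same class. The spherical tree parity machine is then treated for any number $K$ of hidden units. It synchronizes if and only if $K\le5$ and the learning rate exceeds a critical value, and the transition is discontinuous. For $K\ge3$ the flipping attacker is repelled from perfect learning. Nevertheless, whenever the parties synchronize, a polynomial-time attacker learns their weights at a strictly larger exponential rate and keeps them for an exponentially long time. All results are proved for Gaussian inputs.

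## I. INTRODUCTION

A neural network that learns on-line sees each example once and moves its weights by a small amount. Usually the examples are labeled by a fixed teacher. In *mutual learning* two networks label the examples for each other, and under suitable rules their weights become parallel or anti-parallel [1].

Kanter, Kinzel and Kanter proposed using the synchronized weights of two tree parity machines (TPMs) as a secret key [2]. Rosen-Zvi, Klein, Kanter and Kinzel analyzed this process for $K=3$ hidden units [3]. For continuous weights they found a transition to full synchronization at a learning rate near $2.68$, and showed that a naive attacker stalls at overlap $0.79$. For discrete weights they also analyzed the flipping attacker of Klimov, Mityagin and Shamir [4]. They left two questions open: how the flipping attacker behaves with continuous weights, and whether any strategy can learn as fast as the parties synchronize.

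Later work on discrete weights introduced majority [5] and genetic [6] attacks, whose measured success probability falls exponentially with the range of the weights. The accepted explanation is that the parties can veto harmful steps while a listener cannot, so that mutual learning is intrinsically faster than one-way learning [7].

In this paper we show that, for continuous weights, no such advantage exists. For a general class of protocols, containing the TPM as one example, we construct an attacker $C$ with

$$\rho^{A,C}\rho^{B,C}\ \ge\ |\rho^{A,B}| \tag{1}$$

in the thermodynamic limit. For the spherical TPM we find the phase diagram for every $K$, determine the stability of the flipping attacker, and give an attack that is faster than synchronization. Both questions of [3] are thereby answered for continuous weights. We know of no earlier result covering general learning rules, nor of an attack proved to succeed against the continuous machines.

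Several ingredients are known. Updating by the posterior mean of the teacher's field is the optimal on-line rule of Kinouchi and Caticha [8]. It has been developed for parity machines [9], drifting teachers [10] and Bayesian on-line learning [11], and related optimality results hold for first-order methods [12]. Probabilistic attacks appear in [4,13], and a square-root relation between overlaps was noted for the majority attack in [14]. The fact that public discussion leaves independent secrets conditionally independent is classical [15]. The new point is that this independence survives when the full posterior is replaced by a few vectors and one small matrix, which makes the attack efficient.

The model and the tools are presented in Section II, and the general attacker in Section III. Section IV treats the TPM: mutual learning in IV A, the flipping attacker in IV B, and the fast attacker in IV C. The scope of the results is discussed in Section V.

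## II. THE MODEL

### A. General framework

In each step $K$ independent standard Gaussian inputs $\mathbf x_1,\dots,\mathbf x_K\in\mathbb R^N$ are published. There is a fixed number of parties $\nu=A,B,\dots$, each owning a fixed number of weight vectors $\mathbf w_a$. These are initially independent and uniform on the unit sphere. Each $\mathbf w_a$ is attached to one of the inputs, denoted $\mathbf x_a$, and its local field is $h_a=\mathbf w_a\cdot\mathbf x_a$. We write $a\sim b$ if two vectors are attached to the same input. Both tree and fully connected networks are included.

The parties then exchange public messages. A message may depend on the sender's fields $h^\nu$, on the earlier messages of the step and on fresh private coins. The record $y$ of the exchange takes finitely many values. Grouping the probabilities of the messages by sender gives

$$P(y|h)=\prod_\nu\psi^\nu_y(h^\nu),\qquad 0\le\psi^\nu_y\le1. \tag{2}$$

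The weights are updated by

$$\mathbf w_a^+=\mathbf w_a+\frac1N\Big(g_a\mathbf x_a+\sum_bD_{ab}\mathbf w_b\Big)+\mathbf R_a. \tag{3}$$

Here $g_a$ and $D_{ab}$ are arbitrary measurable functions, of polynomial growth, of $y$ and the owner's fields. The coefficient $D_{ab}$ vanishes unless $a\sim b$ and both vectors have the same owner. The symbol $E$ denotes the average over one step with the past held fixed, and the remainder obeys $E|\mathbf R_a|^4=O(N^{-6})$.

The rule $(\psi,g,D)$ may be chosen anew in each step, from a fixed finite list, by any function of the public past. We assume that the norms $|\mathbf w_a|$ stay below a constant; otherwise our statements hold until this bound is first exceeded. The attacker knows the rule, the inputs and the messages. Real arithmetic and Gaussian integrals of fixed dimension count as single operations.

### B. The dynamics of the tree parity machine

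Each party has $K\ge2$ unit vectors $\mathbf w_i$, one per input. Its hidden units are $\tau_i=\operatorname{sign}h_i$, and it publishes $\sigma=\prod_i\tau_i$. With $\Theta$ the step function and $\eta>0$ the learning rate,

$$\mathbf w_i^+=\frac{\mathbf w_i+g_i\mathbf x_i/N}{|\mathbf w_i+g_i\mathbf x_i/N|},\qquad g_i=-\eta\,\sigma\,\Theta(\sigma^A\sigma^B)\,\Theta(\sigma\tau_i). \tag{4}$$

This is dynamics (C) of [3]. For odd $K$, the substitution $\mathbf w^B\to-\mathbf w^B$ turns it into the anti-parallel dynamics (A) analyzed there. Expanding the denominator, with $|\mathbf x_i|^2/N=1+O(N^{-1/2})$, gives Eq. (3) with $D_{ii}=-g_ih_i-g_i^2/2$.

### C. Order parameters and joint probability distributions

Given the past, the local fields are jointly Gaussian. Their covariances are the scalar products of vectors attached to the same input, and zero otherwise. We use four consequences.

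*(a) Equations of motion.* Let two vectors $\mathbf u,\mathbf u'$ attached to $\mathbf x$ be updated as in Eq. (3), by $(g\mathbf x+\mathbf d)/N$ and $(g'\mathbf x+\mathbf d')/N$. Define the *field after learning* $z=\mathbf u\cdot\mathbf x+g$, and likewise $z'$. Multiplying the two updates gives

$$N\,E[\mathbf u^+\!\cdot\mathbf u'^+-\mathbf u\cdot\mathbf u']=E[zz'+\mathbf d\cdot\mathbf u'+\mathbf u\cdot\mathbf d']-\mathbf u\cdot\mathbf u'+O(N^{-1/2}). \tag{5}$$

The increment itself has mean square $O(N^{-2})$.

*(b) Self-averaging* (cf. [16]). Let $\Delta_t$ be a process in fixed dimension with initial mean square $O(1/N)$. Suppose that, up to a stopping time, its increments have mean $O(|\Delta_t|/N+N^{-3/2})$ and mean square $O(N^{-2})$. For fixed $\alpha$, Doob's inequality bounds the mean squared maximum of the martingale part over $t\le\alpha N$ by $O(1/N)$. Gronwall's inequality then gives the same bound for the stopped process.

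*(c) Dependence on the covariances.* Let $(h,\omega)$ be a centered Gaussian vector. Let $F(h,\omega)$ be measurable in $h$ and twice continuously differentiable in $\omega$, with $F$ and these derivatives of polynomial growth. Then $E F$ is Lipschitz in the covariance matrix, on any bounded set where the covariance of $h$ is uniformly positive definite.

To see this, write $\omega=Jh+\zeta$ with $\zeta$ independent of $h$. The matrix $J$, the covariance of $\zeta$ and the density of $h$ depend smoothly on the full covariance. A change of $J$ is controlled by the first derivatives of $F$. A change of the covariance of $\zeta$ is controlled, by Gaussian interpolation, by the second derivatives. The covariance of $\omega$ is allowed to be singular.

*(d) Conical events.* Project $\mathbf X=(\mathbf x_1,\dots,\mathbf x_K)$ onto the span of the current weight vectors, which has bounded dimension. Call an event $I$ *conical* if it depends only on the direction of this projection. The length of the projection and the orthogonal part of $\mathbf X$ are independent of $I$. Hence, for any fixed vector $\boldsymbol\ell$,

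$$E[1_I(\boldsymbol\ell\cdot\mathbf x_i)^2]\le c|\boldsymbol\ell|^2P(I),\qquad E[1_I|\mathbf x_i|^2]\le(N+c)P(I). \tag{6}$$

## III. FILTERING PROCEDURE

For every $\mathbf w_a$ the attacker keeps a vector $\mathbf m_a$, with field $\omega_a=\mathbf m_a\cdot\mathbf x_a$. She also keeps a matrix $V$, whose entries vanish unless $a\sim b$ and the owners coincide. Initially $\mathbf m_a=0$ and $V=I$. Put $\Omega_{ab}=\mathbf m_a\cdot\mathbf m_b$ for $a\sim b$, and $\Omega_{ab}=0$ otherwise.

She reasons with the following *ideal law*, whose average is denoted $E_*$:

$$\omega\sim\mathcal N(0,\Omega),\qquad h-\omega\sim\mathcal N(0,V)\ \text{independent of }\omega,\qquad y\sim P(y|h). \tag{7}$$

Let $\langle\cdot\rangle$ be the average under this law conditional on $(\omega,y)$. By Eq. (2) and the block form of $V$, *the fields of different parties are independent under* $\langle\cdot\rangle$.

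Put $z_a=h_a+g_a$ and $\bar D=E_*D$. Let $\Gamma_{ab}=\langle z_az_b\rangle-\langle z_a\rangle\langle z_b\rangle$ for $a\sim b$, and zero otherwise. The attacker updates

$$\mathbf m_a^+=\mathbf m_a+\frac1N\Big[(\langle z_a\rangle-\omega_a)\mathbf x_a+\sum_b\bar D_{ab}\mathbf m_b\Big], \tag{8}$$

$$V^+=\Big(I+\frac{\bar D}N\Big)\Big[V+\frac{\Gamma-V}N\Big]\Big(I+\frac{\bar D}N\Big)^T. \tag{9}$$

Thus her field after learning is the posterior mean of the owner's field after learning. By the independence just noted, $\Gamma$ has no entries between different parties, so $V$ keeps its block form. A step costs $O(N)$ operations.

**Result 1.** *Fix any protocol of Section II A and any $\alpha<\infty$. Uniformly in $t\le\alpha N$, for all $a\sim b$,*

$$\mathbf w_a\cdot\mathbf m_b=\mathbf m_a\cdot\mathbf m_b+O(N^{-1/2}),\qquad \mathbf w_a\cdot\mathbf w_b=\mathbf m_a\cdot\mathbf m_b+V_{ab}+O(N^{-1/2}), \tag{10}$$

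*where the errors are bounded in probability.*

*Proof.* Put $\mathbf e_a=\mathbf w_a-\mathbf m_a$. For $a\sim b$ define the defects

$$\Delta_{ab}=\mathbf e_a\cdot\mathbf m_b,\qquad\Delta'_{ab}=\mathbf e_a\cdot\mathbf e_b-V_{ab},$$

and let $\delta$ be their joint norm. Equation (10) says that $\delta=O(N^{-1/2})$, which is true initially. The true covariance of $(h,\omega)$ differs from the ideal one by $O(\delta)$.

While $\delta\le1$, the identity $\Omega_{aa}+V_{aa}=|\mathbf w_a|^2+O(\delta)$ bounds $\Omega$ and $V$, and hence $\bar D$. Since $\Gamma$ is positive semidefinite, Eq. (9) lowers the least eigenvalue of $V$ by at most a factor $1-O(1/N)$ per step. Therefore $V\ge c_\alpha I$ with $c_\alpha>0$. We stop the process when $\delta$ exceeds a small multiple of $c_\alpha$. Until then, both the true and the ideal covariance of $h$ are at least $c_\alpha I/2$.

Next we check that $\langle z_a\rangle$ and $\Gamma_{ab}$ are regular enough for (c). Values of $y$ for which some $\psi_y^\nu$ vanishes almost everywhere have probability zero and are discarded. For the others, the normalization of the posterior is at least $c\,e^{-c'|\omega|^2}$. Splitting the integral at $|h-\omega|=c''(1+|\omega|)$, with $c''$ large, shows that every posterior moment grows at most polynomially in $\omega$. Derivatives with respect to $\omega$ are posterior cumulants with $V^{-1}h$, so they too grow polynomially.

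The fields after learning of $\mathbf e_a$ and $\mathbf m_b$ are $z_a-\langle z_a\rangle$ and $\langle z_b\rangle$. The decay term of $\mathbf e_a$ is $\sum_b[\bar D_{ab}\mathbf e_b+(D_{ab}-\bar D_{ab})\mathbf w_b]$, and $ED-\bar D=O(\delta)$ by (c). Equations (5) and (9) therefore give

$$N\,E[\Delta^+_{ab}-\Delta_{ab}]=E\big[(z_a-\langle z_a\rangle)\langle z_b\rangle\big]+O(\delta+N^{-1/2}),$$

$$N\,E[\Delta'^+_{ab}-\Delta'_{ab}]=E\big[(z_a-\langle z_a\rangle)(z_b-\langle z_b\rangle)-\Gamma_{ab}\big]+O(\delta+N^{-1/2}).$$

In the second line, the terms linear in $\mathbf e_a\cdot\mathbf e_b$ cancel the terms $-V+\bar DV+V\bar D^T$ of Eq. (9) up to $O(\delta)$.

Under $E_*$, both averages on the right vanish by the definition of a conditional mean. By (c) their true values are $O(\delta)$. The increments have mean square $O(N^{-2})$, so (b) applies. The stopped maximum of $\delta^2$ has mean $O(1/N)$, and stopping occurs with probability $O(1/N)$. ∎

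For matching vectors of two different parties, $V_{ab}=0$. Equation (10) then yields

$$|\mathbf w^A-\mathbf w^B|^2=|\mathbf w^A-\mathbf m^A|^2+|\mathbf w^B-\mathbf m^B|^2+|\mathbf m^A-\mathbf m^B|^2+O(N^{-1/2}). \tag{11}$$

The attacker's two squared errors *together* do not exceed the squared distance between the parties.

Suppose next that the normalized overlap $\rho^{A,B}$ is bounded away from zero. Let $\rho^{\nu,C}$ be the normalized overlap of $\mathbf w^\nu$ and $\mathbf m^\nu$. Up to $O(N^{-1/2})$, Eq. (10) gives $\rho^{\nu,C}=|\mathbf m^\nu|/|\mathbf w^\nu|$ and $\mathbf w^A\cdot\mathbf w^B=\mathbf m^A\cdot\mathbf m^B$. The Cauchy–Schwarz inequality proves Eq. (1). Both of her overlaps are at least $|\rho^{A,B}|$, and the larger is at least $|\rho^{A,B}|^{1/2}$.

The procedure is also optimal in its class. Any other listener who starts from random weights and follows a rule of the form (3) is one more party, with $\psi\equiv1$. Adding this party does not change $\mathbf m^A$, so by Eq. (1) its overlap with $A$ cannot exceed $\rho^{A,C}$. This covers the naive and flipping attackers, and any fixed number of cooperating ones.

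For the TPM the posterior is explicit. For either party put $t_j=\operatorname{erf}(\omega_j/\sqrt{2V_{jj}})$. Then

$$\langle F(h_i)\rangle=\frac{\overline F+\sigma\,\overline{\tau_iF}\,\prod_{j\ne i}t_j}{1+\sigma\prod_jt_j},$$

where the bar averages over $h_i\sim\mathcal N(\omega_i,V_{ii})$.

## IV. CONTINUOUS TREE PARITY MACHINES

### A. Mutual learning

Let $\rho_i=\cos\theta_i$ be the overlap of the parties in unit $i$. Put $\epsilon_i=\theta_i/\pi$ and $p_i=\prod_{j\ne i}(1-2\epsilon_j)$. As in the mapping of [3], the other units enter only through the signs $\sigma^A\tau_i^A$ and $\sigma^B\tau_i^B$, which are independent of $\mathbf x_i$.

Given $\tau_i^A=\tau_i^B$, both parties update unit $i$ with probability $(1+p_i)/4$, and otherwise neither does. Given $\tau_i^A\ne\tau_i^B$, each party updates it alone with probability $(1-p_i)/4$. The average of $|h_i|$ restricted to agreement or disagreement is $(1\pm\rho_i)/\sqrt{2\pi}$. With $\alpha=t/N$ and the index dropped, Eq. (5) gives

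$$\frac{d\rho}{d\alpha}=\frac{\eta^2}4G-\frac{\eta\,p\sin^2\theta}{\sqrt{2\pi}},\qquad G=(1+p)(1-\epsilon)(1-\rho)-(1-p)\epsilon\rho. \tag{12}$$

The right-hand sides are smooth for $|\rho_j|<1$. By (b), on bounded intervals of $\alpha$ all overlaps converge to the solution with $\rho(0)=0$ and $p=(1-2\epsilon)^{K-1}$. For $K=3$, after $\rho\to-\rho$, this is the equation of [3]. Near $\rho=1$ it reads

$$\frac{d(1-\rho)}{d\alpha}=-[\kappa+O(\theta)](1-\rho),\qquad \kappa=\lambda-\frac{(K-1)\eta^2}{\pi^2},\qquad\lambda=\frac{\eta^2}2-\eta\sqrt{\frac2\pi}. \tag{13}$$

The rate $\lambda$ is the contraction caused by normalization. Repulsive steps reduce it to $\kappa$.

**Result 2.** *The solution of Eq. (12) tends to $1$ if and only if $K\le5$ and $\eta>\eta_c$, where*

$$\eta_c=\max_{0<\theta\le\pi/2}\eta(\theta)<\infty,\qquad\eta(\theta)=\frac{4p\sin^2\theta}{\sqrt{2\pi}\,G}.$$

*The transition is discontinuous, and $\eta_c$ is strictly larger than the stability threshold $\eta_0=(2\pi)^{3/2}/[\pi^2-2(K-1)]$.*

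*Proof.* For $K\ge6$ we have $2(K-1)>\pi^2$. Then $\kappa<0$ for every $\eta$, and $\rho=1$ repels.

Let $K\le5$ and $u=1-2\epsilon$, so that $p\ge u^4$. The inequality $\sec\theta\ge1+\theta^2/2$ gives $\rho\le2(1-\rho)/\theta^2$. Hence

$$\frac G{1-\rho}\ge(1+u)\Big[\frac{1+u^4}2-\frac{4(1+u^2)}{\pi^2}\Big]>0,$$

because $(1+u^2)/(1+u^4)\le(1+\sqrt2)/2<\pi^2/8$. Equation (12) thus has the sign of $\eta-\eta(\theta)$, and $\eta(\pi/2)=0$. At small angles,

$$\eta(\theta)=\eta_0\Big[1+\frac{2K(K-1)-\pi^2(K-2)}{\pi^2-2(K-1)}\,\epsilon+O(\epsilon^2)\Big].$$

The coefficient of $\epsilon$ is positive for $K=2,3,4,5$. The maximum is therefore attained at some $\theta_*>0$ and exceeds $\eta_0$. For $\eta>\eta_c$ the overlap increases to $1$, and for $\eta\le\eta_c$ it never passes $\cos\theta_*$. ∎

For $K=2,3,4,5$ we have $\eta_0\approx2.00,\ 2.68,\ 4.07,\ 8.42$. The value $2.68$ of [3] is thus the point where the synchronized state becomes stable. Reaching that state from a random start requires a somewhat larger rate, as for the perceptron [1].

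### B. The flipping attacker

This attacker [4] holds unit vectors $\mathbf v_i$, with fields $\omega_i$, hidden units $\tau_i^C$ and output $\sigma^C$. If $\sigma^C\ne\sigma^A$ she reverses the unit with the smallest $|\omega_i|$. Call the resulting configuration $\hat\tau$. She then applies Eq. (4) with

$$\hat g_i=-\eta\,\sigma^A\,\Theta(\sigma^A\sigma^B)\,\Theta(\sigma^A\hat\tau_i).$$

In this subsection $\rho_j$ denotes her overlap with $A$, and unit $j$ is called *wrong* if $\tau_j^C\ne\tau_j^A$.

The error event $\mathcal E=\{\hat\tau\ne\tau^A\}$ requires either two wrong units, or one wrong unit that is not the smallest. In both cases there is a pair $j\ne k$ with $j$ wrong and $|\omega_k|\le|\omega_j|$. For a given pair this has probability

$$E\big[1_{j\text{ wrong}}\operatorname{erf}(|\omega_j|/\sqrt2)\big]\le(1-\rho_j)/\pi, \tag{14}$$

with equality up to $O(\theta_j^4)$. In particular, $P(\mathcal E)\le(K-1)\sum_j(1-\rho_j)/\pi$.

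As in the treatment of the naive attacker in [3], let the parties be synchronized and all $\rho_j$ equal. Equation (5) gives the equation of motion

$$\frac{d(1-\rho)}{d\alpha}=E\Big[(g-\hat g)(h-\omega)+\tfrac12(g-\hat g)^2+(1-\rho)(D+\hat D)\Big],$$

with $\hat D=-\hat g\omega-\hat g^2/2$. The first term is $O(\theta^3)$ by Eq. (6), and $E[D+\hat D]=-\lambda+O(\theta)$.

For the second term, write $h_j=\rho\,\omega_j+\zeta_j\sin\theta$. Every wrong unit has $|\omega_j|\le\tan\theta\,\max_k|\zeta_k|$, and three fields are this small with probability $O(\theta^3)$. Outside that event, $\hat\tau$ errs in precisely the units $j,k$ exactly when the one with the larger field is wrong and both are small. By Eq. (14), $P(\hat\tau_i\ne\tau_i^A)=2(K-1)(1-\rho)/\pi+O(\theta^3)$. Hence

$$\frac{d(1-\rho)}{d\alpha}=-\Big[\lambda-\frac{(K-1)\eta^2}{\pi}+O(\theta)\Big](1-\rho). \tag{15}$$

Her repulsive term is exactly $\pi$ times that of the parties. For $K=2$, perfect learning is attractive above $\eta=\sqrt{2/\pi}/(\frac12-\frac1\pi)\approx4.39$. For $K\ge3$ it is repulsive at every learning rate.

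### C. The tracking attacker

Result 1 covers bounded $\alpha$. The parties might hope to shake off the attacker by continuing much longer, as Eq. (15) suggests. We now show that they cannot.

Each wrong guess of the flipping attacker adds a multiple of a known input to her error. Such guesses occur almost only when two of her fields are small. These rare inputs span a space of low dimension, in which she can afford a large learning rate.

She follows Section III for $\alpha_0N$ steps, sets $\mathbf v_i=\mathbf m_i^A/|\mathbf m_i^A|$, and resets the clock to $t=0$. From then on, time is divided into epochs of $N$ steps. For each unit she stores some inputs, and $P_i$ denotes the orthogonal projector onto their span. Her update is

$$\mathbf v_i^+\propto\mathbf v_i+\frac1N\Big[\hat g_i\mathbf x_i+\mu r_iP_i(\mathbf x_i-\omega_i\mathbf v_i)\Big],\qquad r_i=\tau_i^C(\sigma^A\sigma^C-1), \tag{16}$$

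followed by normalization.

Put $\beta_t=\beta_0e^{-(\lambda-\gamma)t/N}$. A step is *ambiguous* if at least two fields satisfy $|\omega_j|\le\beta_t^{2/5}$. After an ambiguous step she stores $\mathbf x_i$ for every $i$. The stores are emptied at the end of each epoch. A step costs $O(N^2)$ operations.

**Result 3.** *Let $2\le K\le5$, $\eta>\eta_c$ and $0<\gamma<\kappa$. There are constants $\mu,\beta_0,\alpha_0,c_0>0$ such that, for all large $N$, with probability at least $1-\gamma$,*

$$|\mathbf w_i^A-\mathbf w_i^B|^2\le e^{-(\kappa-\gamma)t/N},\qquad|\mathbf w_i^A-\mathbf v_i|^2\le e^{-(\lambda-\gamma)t/N} \tag{17}$$

*for all $i$ and all $0\le t\le e^{c_0N}$.*

*Proof.* We choose in turn a small $q_0$, a large $\mu$, a small $\beta_0$, and large $\alpha_0$ and $N$. Constants $c$ depend only on $K$ and $\eta$. Constants $c'$ may also depend on $q_0,\mu,\gamma$. Terms $o(1)$ vanish as $\beta_0\to0$ and $N\to\infty$.

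*(i) A weighted error.* After $l$ steps of an epoch put

$$q=\max\{q_0,\ 1-(N-l)/(q_0N)\},\qquad H_i=I-(1-q)P_i.$$

The weight $q$ grows by at most $1/(q_0N)$ per step, and its epoch average is $\bar q\le3q_0$. At the end of an epoch $q=1$, so emptying the store does not change $H_i$. With $|\mathbf f|_H^2=\mathbf f^TH\mathbf f$, define

$$\Phi_i=\min_s|\mathbf w_i^A-s\mathbf v_i|^2_{H_i},\qquad\Phi=\sum_i\Phi_i,\qquad\Phi^B=\sum_i\big[1-(\mathbf w_i^A\cdot\mathbf w_i^B)^2\big].$$

By Result 2 and Eq. (11), we can choose $\alpha_0$ so that, with probability tending to one, $\Phi,\Phi^B\le\beta_0^2$ at $t=0$ and all overlaps are positive.

We stop when $\Phi>\beta_t$, when $\Phi^B>\beta_0e^{-(\kappa-\gamma)t/N}$, or when a step violates $\mathcal G=\{|\mathbf X|^2\le2KN\}$. On $\mathcal G$ all vectors move by $O(N^{-1/2})$, so the overlaps stay positive until stopping.

Fix a unit, drop its index, and write $\mathbf w=\mathbf w^A$. Let $\mathbf e=\mathbf w-s\mathbf v$ at the minimizing $s$, and now let $\delta^2=\sum_i|\mathbf e_i|^2$. Then

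$$\delta^2\le\Phi+\sum_i|P_i\mathbf e_i|^2,\qquad\delta^2\le\beta_t/q_0.$$

The triangle inequality gives $|1-s|\le|\mathbf e|$ and $|\mathbf w-\mathbf v|\le2|\mathbf e|$. Minimality gives $\mathbf e^TH\mathbf v=0$, and $|\mathbf w|=1$ gives $1-s^2=2s\,\mathbf e\cdot\mathbf v+|\mathbf e|^2$. Hence

$$\mathbf e\cdot\mathbf v=(1-q)\,\mathbf v\cdot P\mathbf e,\qquad|1-s|\le2|P\mathbf e|+|\mathbf e|^2. \tag{18}$$

*(ii) One step.* Put $n=|\mathbf w+g\mathbf x/N|$ and $\mathbf x^\perp=\mathbf x-\omega\mathbf v$. A suitable trial value of the new scalar gives $\Phi_i^+\le n^{-2}|\mathbf f|^2_{H^+}$, where

$$\mathbf f=\mathbf e+\frac{\mathbf u_1+\mathbf u_2+\mathbf u_3}N,\quad\mathbf u_1=(1-s)g\mathbf x,\quad\mathbf u_2=-s\mu rP\mathbf x^\perp,\quad\mathbf u_3=s(g-\hat g)\mathbf x.$$

Let $\mathbf f_0=\mathbf f-\mathbf u_3/N$ and $H'=I-(1-q^+)P$, so that $H'\ge H^+$. Then

$$|\mathbf f|^2_{H^+}\le|\mathbf f_0|^2_{H'}+\frac2N|\mathbf f_0^TH^+\mathbf u_3|+\frac1{N^2}|\mathbf u_3|^2_{H^+}. \tag{19}$$

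Let $S$ be the number of stored inputs. The events $\{r\ne0\}$ and $\mathcal E$ are conical. Their probabilities are at most $c\delta$ and, by Eq. (14), $c\delta^2$. We now average the terms of Eq. (19).

The damping comes from $Y=2\mathbf e^TH'\mathbf u_2/N$. Since $r_i=\tau_i^A\prod_{j\ne i}\tau_j^A\tau_j^C-\tau_i^C$, we have

$$E[r\mathbf x^\perp]=\sqrt{2/\pi}\;p\,[\mathbf e-(\mathbf e\cdot\mathbf v)\mathbf v],$$

where $p=1-o(1)$ is formed from the attacker's angles. Using $H'P=q^+P$ and Eq. (18),

$$N\,EY=-2s\mu q^+p\sqrt{2/\pi}\,\big[|P\mathbf e|^2-(1-q)(\mathbf v\cdot P\mathbf e)^2\big]\le-\mu q_0^2|P\mathbf e|^2. \tag{20}$$

Equation (6) also gives $N\,E|Y|\le c'\delta^2$.

The other terms are bounded in absolute value, each after multiplication by $N$.

1. The change of weight, $|\mathbf e|^2_{H'}-\Phi_i$, contributes at most $|P\mathbf e|^2/q_0$.

2. By Eq. (18), the term linear in $\mathbf u_1$ contributes at most $2\eta|1-s||\mathbf e|\le[q_0+o(1)]|\mathbf e|^2+c|P\mathbf e|^2/q_0$.

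3. The squares of $\mathbf u_1$ and $\mathbf u_2$ contribute at most $c(|P\mathbf e|^2+|\mathbf e|^4)+c'\delta S/N$. Here Eq. (6) is summed over an orthonormal basis of the range of $P$.

4. The vector $\mathbf u_3$ vanishes outside $\mathcal E$. Moreover, $H^+\mathbf x$ equals $q^+\mathbf x$ in an ambiguous step and $H'\mathbf x$ otherwise. Applying Eq. (6) to the three parts of $\mathbf f_0$, for each of these two possibilities, bounds the cross term by $c'\delta^2(\delta+S/N)$.

5. In ambiguous steps $|\mathbf u_3|^2_{H^+}=q^+|\mathbf u_3|^2$, which contributes at most $cq^+\delta^2$.

6. An error in an unambiguous step requires a wrong unit with $|\omega_j|>\beta_t^{2/5}$, and hence $|(\mathbf w_j-\mathbf v_j)\cdot\mathbf x_j|>\beta_t^{2/5}$. This has probability at most $2K\exp(-q_0\beta_t^{-1/5}/8)$. By the Cauchy–Schwarz inequality it contributes at most $c'\beta_t^2$.

*(iii) Normalization.* We have $n^2-1=(2gh+g^2|\mathbf x|^2/N)/N$, and $\sigma^A\ne\sigma^B$ has probability $o(1)$. Thus $n^2-1$ has mean $[\lambda+o(1)]/N$ and mean square $O(N^{-2})$. On $\mathcal G$ it is $O(N^{-1/2})$, and $\mathcal G$ fails with exponentially small probability. Therefore

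$$E[1_{\mathcal G}n^{-2}]=1-[\lambda+o(1)]/N.$$

The factor $1_{\mathcal G}n^{-2}$ increases the nonnegative terms 1–6 by at most a factor $1+o(1)$. The signed term $Y$ is homogeneous of degree one in $\mathbf X$, while $\mathcal G$ depends only on $|\mathbf X|$. Hence $E[1_{\mathcal G}Y]=[1-o(1)]EY$. Including $n^{-2}$ changes this by $O(N^{-1/2})E|Y|$.

We sum over the units and take $\mu$ so large that Eq. (20) absorbs all terms $|P_i\mathbf e_i|^2$. This gives

$$E[1_{\mathcal G}\Phi^+]\le e^{-[\lambda-c_1q^+-o(1)]/N}\,\Phi+\frac{c'}N\Big(\beta_t^{1/2}\frac SN+\beta_t^2\Big), \tag{21}$$

where $c_1$ depends only on $K$ and $\eta$.

*(iv) The parties.* Repeat (ii) and (iii) with $\mathbf v=\mathbf w^B$, $\hat g=g^B$ and $P=0$. Now $|1-s|\le|\mathbf e|^2$, so apart from normalization only $|\mathbf u_3|^2$ contributes at leading order. By Section IV A,

$$P(g_i^A\ne g_i^B)=\epsilon_i(1-p_i)/2\le\epsilon_i\sum_{j\ne i}\epsilon_j.$$

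The sum over $i$ is at most $(K-1)\sum_i\epsilon_i^2=[1+o(1)](K-1)\Phi^B/\pi^2$. The second bound in Eq. (6) then gives

$$E[1_{\mathcal G}\Phi^{B+}]\le e^{-[\kappa-o(1)]/N}\Phi^B.$$

Hence $e^{(\kappa-\gamma)t/N}\Phi^B$, set to zero when $\mathcal G$ fails, is a supermartingale until stopping. It exceeds $\beta_0$ with probability at most $\beta_0$.

*(v) All times.* Choose $q_0$ with $3c_1q_0\le\gamma/2$, and make the term $o(1)$ in Eq. (21) at most $\gamma/2$. Define

$$\chi_t=\exp\Big[-\frac{c_1}N\sum_{t'<t}(q^+_{t'}-\bar q)\Big].$$

This factor is periodic and lies between $e^{-c_1}$ and $e^{c_1}$. Let $U_t=\chi_t\Phi_t/\beta_t$, set to zero when $\mathcal G$ fails. By Eq. (21), its mean increase in one step is at most $c'(\beta_t^{-1/2}S/N+\beta_t)/N$.

Given the past, the $\omega_j$ are independent standard Gaussians. A step is therefore ambiguous with probability at most $K^2\beta_t^{4/5}$, and the unconditional mean of $S$ is at most $cN\beta_t^{4/5}$. The total mean increase of $U$ over all times is thus at most $c'\beta_0^{3/10}$.

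Since $U_0\le\beta_0$, optional stopping and Markov's inequality bound the probability of stopping through $\Phi>\beta_t$ by $e^{c_1}(\beta_0+c'\beta_0^{3/10})$. For small $c_0$, the probability that $\mathcal G$ fails within $e^{c_0N}$ steps tends to zero. Taking $\beta_0\le q_0/4$ small enough gives Eq. (17). ∎

Let $t_{synch}$ and $t_{learn}$ be the times at which the parties and the attacker, respectively, reach squared distance $d$ in all units. Take $N\to\infty$ and then $d\to0$. Equation (13) gives $t_{synch}/N\simeq\kappa^{-1}\ln(1/d)$. Hence, with probability at least $1-\gamma$,

$$\frac{t_{learn}}{t_{synch}}\le\frac{\kappa}{\lambda-\gamma}+o(1),\qquad\frac\kappa\lambda<1-\frac{2(K-1)}{\pi^2}. \tag{22}$$

For $K=3$ and small $\gamma$, the attacker needs less than $60\%$ of the parties' time, at every learning rate that leads to synchronization.

A key formed from the signs of the weights is recovered exactly. By rotational invariance, $\mathbf w_i^A$ is uniform on the sphere at each time. It therefore has a component smaller in magnitude than $b$ with probability $O(N^{3/2}b)$. Summing over time with Eq. (17) shows that, except with an additional probability $o(1)$, all signs of $\mathbf v_i$ and $\mathbf w_i^A$ agree throughout $6N\ln N/(\lambda-\gamma)\le t\le e^{c_0N}$.

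## V. DISCUSSION

The usual argument for security compares the frequency of repulsive steps for a party and for a listener who imitates that party. Equations (13) and (15) confirm this comparison. It does not imply security, however, because an attacker need not imitate. All correlation between the parties passes through public data, and for continuous on-line rules this correlation can be stored in a few public vectors, Eq. (10). No change of architecture, learning rule or finite message exchange within Eqs. (2) and (3) restores an advantage in overlap. For the TPM the ordering is even reversed: the attacker can repair her past mistakes and converges at the rate $\lambda$, while the parties converge at the smaller rate $\kappa$.

The results have three limits. The proofs use Gaussian inputs rather than the binary inputs adopted in [3]. For a general rule, Result 1 controls the overlaps to accuracy $N^{-1/2}$ for $O(N)$ steps; long-time tracking and exact key recovery are proved only for the TPM. Finally, integer weights clipped at $\pm L$ do not follow Eq. (3), and nothing is claimed here about that version of the protocol.
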